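\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\D{{\cal D}}
\def\B{{\cal B}}
\def\LL{{\cal L}}
\def\M{{\cal M}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\one{{\bf 1}}
\def\eps{\varepsilon}
\def\Re{{\mathrm{Re}\,}}
\def\Im{{\mathrm{Im}\,}}
\def\Ker{{\mathrm{Ker}\,}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}

\title{Fermi curves and the areas of minimal tori in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
\label{sec1}

This paper concerns the relation between the area of a closed minimal
surface in the unit sphere $S^n$ and the dimension $n$. The surface is
assumed to be full, i.e., to lie in no great subsphere. We study this
relation for tori and prove that

\begin{itemize}
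\item
every full minimal torus in $S^n$, possibly branched, has area at least
$\frac{\pi}{8}(n-1)(n+3)$, and the same bound holds for the energy of
every full harmonic map of a torus to $S^n$
\end{itemize}

\noindent (see Theorem \ref{main} and Corollary \ref{area}).

This extends to genus one the quadratic estimate of Calabi
\cite{Calabi} (see also \cite{Barbosa}), by which a full minimal
two-sphere in $S^n$ has area at least $\frac{\pi}{2}n(n+2)$. Calabi's
proof uses that minimal spheres are isotropic and so come from
holomorphic curves. Surfaces of positive genus need not be isotropic,
and the estimates known for them are linear in $n$. They go back to
Cheng, Li, and Yau \cite{CLY}, and a recent version, due to Wang and
Xie \cite{WX}, gives the bound $\frac{9\pi}{20}(n+5)$. As far as we
know, it was open in every positive genus whether the area must grow
faster than linearly. Branched tori show that our exponent $2$ is
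optimal (see \S \ref{subsec5.2}). We do not claim that the constant
$\pi/8$ is optimal, and we do not treat genus greater than one.

The estimate also gives new information for small $n$:

\begin{itemize}
\item
a minimal torus of area less than $8\pi$ lies in a great sphere of
dimension at most five
\end{itemize}

\noindent (see Corollary \ref{area}).

In \cite{WX} this was proved with seven in place of five. The
equilateral torus shows that five is best possible (see \S
\ref{subsec5.1}).

What we actually bound is the dimension of the kernel of the
Schr\"odinger operator attached to a harmonic map. For maps of the
two-sphere such a bound can be found in \cite{Karpukhin}. For tori it
implies that

\begin{itemize}
\item
if a metric on a torus is critical, in its conformal class, for the
normalized $k$-th eigenvalue of the Laplacian, then this eigenvalue has
multiplicity at most $C\sqrt{k}$, where $C$ is an absolute constant
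\end{itemize}

\noindent (see Corollary \ref{mult}). This may be compared with
Nadirashvili's bound $2k+4$ for arbitrary metrics on tori \cite{Nad}.

In the proof we show that the Fermi curve of the Schr\"odinger operator
either is reducible or is cut into two halves by its unitary points. In
the first case the estimate follows by counting the zeros of a
discriminant. In the second case we construct from the same curve a
smooth Dirac operator, with the same energy and with a kernel at least
as large. To this operator we apply the quaternionic Pl\"ucker estimate
of Ferus, Leschke, Pedit, and Pinkall \cite{FLPP}.

\section{Harmonic tori and the Fermi curve}
\label{sec2}

\subsection{The Schr\"odinger and Dirac operators}

Let $T=\C/\Lambda$ be a torus with a conformal parameter $z=x+iy$. We
denote by $|T|$ its Euclidean area, by $\langle f\rangle$ the mean
value of a function $f$ on $T$, and by $(\cdot,\cdot)$ the standard
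complex bilinear form on $\C^{n+1}$.

A smooth map $\Phi: T\to S^n\subset\R^{n+1}$ is harmonic if
$$
L\Phi=0, \ \ \ \mbox{where} \ \ L=\partial\bar\partial+V, \ \ \
V=(\partial\Phi,\bar\partial\Phi)\geq 0.
$$
Its energy is
$$
E=\frac12\int_T |d\Phi|^2\,dx\,dy=2\int_T V\,dx\,dy.
$$
The nonconstant weakly conformal harmonic maps are the branched minimal
immersions, and for them $E$ is the area. From now on $\Phi$ is a
nonconstant harmonic map, so that $\langle V\rangle>0$. We put
$$
\nu=\dim_\C \Ker L,
$$
where $L$ acts on complex functions on $T$. If $\Phi$ is full, its
coordinates are linearly independent and $\nu\geq n+1$.

We shall also use the Dirac operator
\beq
\label{dirac}
\D=\left(\begin{array}{cc} U & \partial \\ -\bar\partial & \bar U
\end{array}\right)
\eeq
with a smooth $\Lambda$-periodic complex potential $U$, acting on
$\Lambda$-periodic vector functions. The map
$(\psi_1,\psi_2)\mapsto(\bar\psi_2,-\bar\psi_1)$ makes $\Ker\D$ a
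quaternionic vector space. It is the space of holomorphic sections of a
quaternionic holomorphic line bundle of degree zero, whose Willmore
energy is $4\int_T|U|^2\,dx\,dy$. For such bundles the Pl\"ucker
estimate \cite[Theorem 4.7 and Remark 6]{FLPP} (see also \cite{T})
states that
\beq
\label{plucker}
\int_T |U|^2\,dx\,dy\geq\pi\left\lfloor\frac{k^2}{4}\right\rfloor,
\ \ \ \ k=\frac12\dim_\C\Ker\D .
\eeq

\subsection{The Fermi curve}

Two kinds of spectral curves have been attached to harmonic tori in
spheres:

1) the curves coming from a loop of flat connections, see
\cite{Hitchin,Burstall}. In \cite{FLPP} the Pl\"ucker estimate was used
to bound the energy of a harmonic torus in $S^2$ from below in terms of
the genus of such a curve;

2) the Fermi curve of $L$, i.e., its spectral curve at energy zero in
the sense of \cite{DKN}. Krichever and Nekrasov \cite{KN1,KN2} proved
that for harmonic tori it has finite genus. They also characterized the
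smooth irreducible curves which occur by the existence of a certain
meromorphic function.

We work with the second curve. Since we need its singular points and
cannot make any genericity assumption, we give proofs of the properties
which we use.

Let
$\Lambda^*=\{\alpha\in\C:\ \Im(\alpha\gamma)\in\pi\Z \mbox{ for all }
\gamma\in\Lambda\}$. This lattice has covolume $\pi^2/|T|$, and the
functions $e_\alpha=e^{\alpha z-\bar\alpha\bar z}$,
$\alpha\in\Lambda^*$, form the Fourier basis on $T$. Every character
$\chi:\Lambda\to\C^*$ has the form
$\chi(\gamma)=e^{a\gamma+b\bar\gamma}$, and the group of characters is
$$
X=\{(a,b)\in\C^2\}/\{(\alpha,-\bar\alpha):\alpha\in\Lambda^*\}
\cong(\C^*)^2 .
$$
We denote the trivial character by $\one$. The function
$$
s=a+\bar b
$$
is well defined and proper on $X$, and its zeros are the unitary
characters. The distances $\|a\|$ from $a$ to $\Lambda^*$ and $\|b\|$
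from $b$ to $\overline{\Lambda^*}$ are also functions on $X$.

A Floquet function with the multiplier $\chi$ is a nonzero solution of
$L\psi=0$ on $\C$ with $\psi(z+\gamma)=\chi(\gamma)\psi(z)$.
Equivalently, $\psi=e^{az+b\bar z}u$, where $u$ is periodic and
$$
L_{a,b}u=(\partial+a)(\bar\partial+b)u+Vu=0 .
$$
Let $\M\subset X$ be the set of multipliers of Floquet functions.

The operators $L_{a,b}:H^2(T)\to L^2(T)$ are Fredholm of index zero,
the transpose of $L_{a,b}$ is $L_{-a,-b}$, and $V$ is real. Hence $\M$
is invariant under the commuting involutions
$$
\sigma(a,b)=(-a,-b), \ \ \ \rho(a,b)=(\bar b,\bar a), \ \ \
\tau(a,b)=\sigma\rho(a,b)=(-\bar b,-\bar a).
$$
The fixed points of $\tau$ in $X$ are the unitary characters.

Fix $\eps>0$ such that all nonzero vectors of $\Lambda^*$ are longer
than $4\eps$. The next lemma is a simple form of the well-known
asymptotics of Fermi curves \cite{Krichever}.

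\begin{lemma}
\label{asymp}
For $R$ large enough the following holds:

1) at every point of $\M$ with $|s|>R$ we have $\|a\|<\eps/2$ or
$\|b\|<\eps/2$;

2) if $|a|>R$ and $\|a\|>\eps/2$, then there is exactly one
$b=\beta(a)$ with $|b|\leq\eps$ and $(a,b)\in\M$. The function $\beta$
is holomorphic and
\beq
\label{beta}
a\beta(a)=-\langle V\rangle+O(|a|^{-1}).
\eeq
The kernel of $L_{a,\beta(a)}$ is spanned by a function $u$ with
$\langle u\rangle=1$ and $\|u-1\|_{L^2}=O(|a|^{-1})$.
\end{lemma}

{\it Proof}. The operator $(\partial+a)(\bar\partial+b)$ multiplies
$e_\alpha$ by $(a+\alpha)(b-\bar\alpha)$. Since
$(a+\alpha)+\overline{(b-\bar\alpha)}=s$, we have
\beq
\label{symbol}
|(a+\alpha)(b-\bar\alpha)|\geq\frac{|s|}{2}
\min(|a+\alpha|,|b-\bar\alpha|).
\eeq
Thus $L_{a,b}$ is invertible if $|s|\min(\|a\|,\|b\|)>2\max V$, which
proves 1).

Let $\|a\|>\eps/2$ and $|b|\leq\eps$. For $\alpha\neq0$ the right-hand
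side of (\ref{symbol}) is at least $\eps(|a|-\eps)/4$. So for large
$|a|$ the compression $L'$ of $L_{a,b}$ to the functions with zero mean
has an inverse of norm $O(|a|^{-1})$ in $L^2$. Put
$$
u=1-(L')^{-1}(V-\langle V\rangle).
$$
Every element of $\Ker L_{a,b}$ is a multiple of $u$, and $u$ lies in
this kernel if and only if
\beq
\label{scalar}
ab+\langle Vu\rangle=0 .
\eeq
Here $\langle Vu\rangle=\langle V\rangle+O(|a|^{-1})$ is holomorphic in
$(a,b)$. By Rouch\'e's theorem, (\ref{scalar}) has exactly one root in
the disc $|b|\leq\eps$, and this root is simple. This proves 2).

\medskip

Denote by $G_+\subset\M$ the graph of $\beta$, and put $G_-=\rho(G_+)$.
The bidiscs
$$
B_\alpha=\{|a-\alpha|\leq\eps,\ |b|\leq\eps\}\subset X, \ \ \
\alpha\in\Lambda^*,
$$
are pairwise disjoint and $\rho$-invariant. By Lemma \ref{asymp},

\begin{itemize}
\item
outside a compact set, $\M$ is covered by $G_+$, $G_-$, and the
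bidiscs $B_\alpha$;

\item
for large $|\alpha|$, the set $\M\cap\partial B_\alpha$ consists of the
circle $c_\alpha^+\subset G_+$ lying over $|a-\alpha|=\eps$ and of the
circle $c_\alpha^-=\rho(c_\alpha^+)\subset G_-$.
\end{itemize}

Near a point at which $\dim\Ker L_{a,b}=k$, the Lyapunov--Schmidt
reduction replaces $L_{a,b}$ by a holomorphic $k\times k$ matrix
$S(a,b)$ which vanishes at this point. The kernels of $S$ and of
$L_{a,b}$ are identified holomorphically, and $\det S$ is independent
of the reduction up to a nonvanishing holomorphic factor. Since
$\M\neq X$, these determinants define an effective divisor $Z$ on $X$
with support $\M$. At every point
\beq
\label{order}
\mathrm{mult}_{(a,b)}Z\geq\dim\Ker L_{a,b}.
\eeq

Let $\Gamma^\circ$ be the normalization of the analytic curve $\M$, and
let $\chi:\Gamma^\circ\to X$ be the natural proper map. The involutions
$\sigma,\rho,\tau$ lift to $\Gamma^\circ$. We introduce the divisor
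$$
P=\sum_{\chi(p)=\one}\min(\mathrm{ord}_p\,a,\mathrm{ord}_p\,b)\cdot p ,
$$
where we take the branches of $a$ and $b$ which vanish at $p$. Its
degree is the multiplicity of the reduced curve $\M$ at $\one$. For
every $\gamma\in\Lambda$ the holomorphic function $\chi(\gamma)-1$ on
$\Gamma^\circ$ vanishes on $P$, with multiplicities.

\begin{lemma}
\label{reduced}
The surface $\Gamma^\circ$ has no compact components. At every smooth
point of $\M$ the Floquet function is unique up to a factor. Moreover
\beq
\label{degP}
\deg P\geq\nu .
\eeq
\end{lemma}

{\it Proof}. The first claim holds because $(\C^*)^2$ contains no
compact curves. Hence $s$ is unbounded on every irreducible component
of $\M$, and the component meets $G_+\cup G_-$ or a distant bidisc
$B_\alpha$. In the latter case, being connected and unbounded, it meets
$\partial B_\alpha$ and so again meets $G_+\cup G_-$. The root of
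(\ref{scalar}) is simple, so $Z$ has multiplicity one along $G_+$ and,
by complex conjugation, along $G_-$. Therefore $Z$ is reduced, and the
other two claims follow from (\ref{order}).

\section{The real structure of the Fermi curve}
\label{sec3}

So far we have used only that $V$ is real. Now we use the map $\Phi$.
To a Floquet function $\psi$ with a multiplier $\chi\neq\one$ we assign
the $\C^{n+1}$-valued form
$$
\eta=(\psi\,\partial\Phi-\Phi\,\partial\psi)\,dz-
(\psi\,\bar\partial\Phi-\Phi\,\bar\partial\psi)\,d\bar z .
$$

\begin{lemma}
\label{darboux}
There is a unique function $\omega:\C\to\C^{n+1}$ with $d\omega=\eta$
and with the multiplier $\chi$. It satisfies $L(\Phi,\omega)=0$.
\end{lemma}

{\it Proof}. Since $L\psi=0$ and $L\Phi=0$, we have
$$
\bar\partial(\psi\,\partial\Phi-\Phi\,\partial\psi)=
\bar\partial\psi\,\partial\Phi-\partial\psi\,\bar\partial\Phi=
-\partial(\psi\,\bar\partial\Phi-\Phi\,\bar\partial\psi),
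$$
so $\eta$ is closed. Choose $\gamma\in\Lambda$ with
$\chi(\gamma)\neq1$. Then
\beq
\label{omega}
\omega(z)=\frac{1}{\chi(\gamma)-1}\int_z^{z+\gamma}\eta
\eeq
is a primitive with the multiplier $\chi$. It is unique because a
nonzero constant does not have this multiplier. For each coordinate we
compute
$$
L(\Phi^i\omega^i)=\partial\Phi^i\,\bar\partial\omega^i+
\bar\partial\Phi^i\,\partial\omega^i+\Phi^i\,\partial\bar\partial\omega^i
=2\Phi^i(\partial\Phi^i\,\bar\partial\psi-
\bar\partial\Phi^i\,\partial\psi).
$$
The sum over $i$ vanishes because $(\Phi,\Phi)=1$. The lemma is proved.

\medskip

By Lemmas \ref{reduced} and \ref{darboux}, at every smooth point
$\chi\neq\one$ of $\M$ there is a number $\varphi$ such that
\beq
\label{phi}
(\Phi,\omega)=\varphi\,\psi .
\eeq

\begin{lemma}
\label{function}
1) The function $\varphi$ is meromorphic on $\Gamma^\circ$, and its
poles lie over $\one$;

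2) $\varphi\to-1$ as $a\to\infty$ on $G_+$, and $\varphi\to1$ as
$b\to\infty$ on $G_-$;

3) if $\Re\varphi=0$ at a smooth point $\chi\neq\one$ of $\M$, then
$\chi$ is unitary.
\end{lemma}

{\it Proof}. 1) Let $t$ be a local parameter centered at a point of
$\Gamma^\circ$. For small $t\neq0$ the matrix $S$ has corank one. Take
a column of its adjugate which is not identically zero and divide it by
a suitable power of $t$. This gives a holomorphic family of Floquet
functions $\psi_t$ with $\psi_0\not\equiv0$. By elliptic regularity all
their derivatives are holomorphic in $t$ too. The claim now follows
from (\ref{omega}) and (\ref{phi}), evaluated at a point $z$ with
$\psi_0(z)\neq0$.

2) We have $\partial(\omega+\psi\Phi)=2\psi\,\partial\Phi$. On $G_+$
write $\psi=e^{az+b\bar z}u$, with $u$ as in Lemma \ref{asymp}, and
$\omega+\psi\Phi=e^{az+b\bar z}w$. Then $w$ is periodic and
$$
w=2(\partial+a)^{-1}\partial\Phi+
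2(\partial+a)^{-1}\big((u-1)\partial\Phi\big), \ \ \ \
(\Phi,w)=(\varphi+1)u .
$$
The norm of $(\partial+a)^{-1}$ in $L^2(T)$ is $1/\|a\|<2/\eps$, and
for smooth $f$
$$
(\partial+a)^{-1}f=\frac1a\left(f-(\partial+a)^{-1}\partial f\right).
$$
Hence $\|w\|_{L^2}=O(|a|^{-1})$ and
$\varphi+1=\langle(\Phi,w)\rangle=O(|a|^{-1})$. Replacing $\psi$ by
$\bar\psi$ replaces $\omega$ by $-\bar\omega$. Therefore
$\varphi\circ\rho=-\bar\varphi$, which gives the limit on $G_-$.

3) Differentiating (\ref{phi}) and using
$(\Phi,\partial\omega)=-\partial\psi$ and
$(\Phi,\bar\partial\omega)=\bar\partial\psi$, we obtain
$$
(\partial\Phi,\omega)=(\varphi+1)\,\partial\psi, \ \ \ \
(\bar\partial\Phi,\omega)=(\varphi-1)\,\bar\partial\psi .
$$
Since $\Phi$ is real, it follows that
$$
(\partial\omega,\bar\omega)=(\bar\varphi-1)\,\psi\,\partial\bar\psi-
\bar\varphi\,\bar\psi\,\partial\psi, \ \ \ \
(\omega,\partial\bar\omega)=\varphi\,\psi\,\partial\bar\psi-
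(\varphi+1)\,\bar\psi\,\partial\psi .
$$
Adding these equalities we arrive at
\beq
\label{identity}
\partial\left(|\omega|^2+|\psi|^2\right)=
2\,(\Re\varphi)\,(\psi\,\partial\bar\psi-\bar\psi\,\partial\psi).
\eeq
If $\Re\varphi=0$, then the real function $|\omega|^2+|\psi|^2$ is a
positive constant. Its multiplier is $|\chi|^2$, and so $|\chi|=1$.
The lemma is proved.

\begin{theorem}
\label{curve}
1. Adding two points $\infty_\pm$ to $\Gamma^\circ$ gives a compact,
possibly disconnected, Riemann surface $\Gamma$. For suitable branches
of $(a,b)$, the functions $1/a$ and $1/b$ are local parameters at
$\infty_+$ and $\infty_-$ respectively, and
\beq
\label{ends}
b=-\frac{\langle V\rangle}{a}+O(a^{-2}) \ \mbox{ at } \infty_+, \ \ \ \
a=-\frac{\langle V\rangle}{b}+O(b^{-2}) \ \mbox{ at } \infty_- .
\eeq
The involution $\sigma$ fixes $\infty_\pm$, while $\rho$ and $\tau$
interchange them.

2. One of the following cases takes place:

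A) $\Gamma$ has two components $\Gamma_\pm\ni\infty_\pm$, interchanged
by $\rho$;

B) $\Gamma$ is connected, and the fixed set $C$ of $\tau$ divides it
into two domains $\Omega_\pm\ni\infty_\pm$. They are preserved by
$\sigma$ and interchanged by $\rho$ and $\tau$.
\end{theorem}

{\it Proof}. For large $|\alpha|$ the set $\chi^{-1}(B_\alpha)$ is a
compact Riemann surface with the boundary $c_\alpha^+\cup c_\alpha^-$
and without closed components. By Lemma \ref{function}, $\varphi$ is
holomorphic on it and is close to $\mp1$ on $c_\alpha^\pm$. The maximum
principle gives $|\varphi^2-1|<1$, and hence $\Re\varphi\neq0$, on the
whole of $\chi^{-1}(B_\alpha)$. Therefore this surface has two
components, one bounded by $c_\alpha^+$ and the other by $c_\alpha^-$.

The function $a$ maps $c_\alpha^+$ bijectively onto a circle. By the
argument principle it maps the first component biholomorphically onto
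the disc $|a-\alpha|\leq\eps$. Thus $\beta$ extends to a bounded
holomorphic function on a domain $|a|>R'$. Outside a compact set,
$\Gamma^\circ$ consists of two disjoint punctured discs: the graph of
this extension and its image under $\rho$. Together with (\ref{beta})
this proves the first part.

By Lemma \ref{reduced} every component of $\Gamma$ contains $\infty_+$
or $\infty_-$. So if $\Gamma$ is disconnected we have Case A.

Let $\Gamma$ be connected. The function $\varphi$ is bounded near
$\infty_\pm$, so it is meromorphic on $\Gamma$, and
$\varphi(\infty_\pm)=\mp1$. The compact set
$$
C'=\varphi^{-1}(i\R\cup\{\infty\})\subset\Gamma^\circ
$$
separates $\infty_+$ from $\infty_-$. It has no isolated points because
$\varphi$ is an open map. All but finitely many points of $C'$ lie over
smooth points of $\M$ other than $\one$. By Lemma \ref{function} their
multipliers are unitary, so these points are fixed by $\tau$. By
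continuity $C'\subset C$.

The fixed set of an antiholomorphic involution of a connected compact
Riemann surface is a disjoint union of analytic circles. Its complement
either is connected or consists of two domains interchanged by the
involution. We have shown that the second possibility holds and that
$\infty_\pm$ lie in different domains. Finally, $\sigma$ commutes with
$\tau$ and fixes $\infty_\pm$, so it preserves both domains. This
proves the theorem.

\medskip

{\sc Remark 1.} Each summand $\Phi^i\omega^i$ in Lemma \ref{darboux} is
an infinitesimal Darboux transformation of $\psi$, and the constraint
$(\Phi,\Phi)=1$ makes the corresponding variations of $L$ cancel. The
normalization of the primitive $\omega$ by its multiplier is the one
used for Dirac operators in \cite[Lemma 4]{GT}.

{\sc Remark 2.} The first part of Theorem \ref{curve} is due to
Krichever and Nekrasov \cite{KN2}, who derived it from the
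Novikov--Veselov hierarchy, and $\varphi$ plays the role of their
meromorphic function. The property which we need in addition is the
dividing property in Case B.

\section{Proof of the quadratic estimate}
\label{sec4}

We begin with Case A. The next lemma is a form of the genus bound for
tangential covers of an elliptic curve \cite{TV}, and we prove it
directly.

\begin{lemma}
\label{caseA}
In Case A we have $\deg P=2m$, where $m$ is an integer, and
$$
E\geq\pi m(m-1)+2\pi .
$$
\end{lemma}

{\it Proof}. The divisor $P$ is $\rho$-invariant, so its parts on
$\Gamma_+$ and $\Gamma_-$ have the same degree $m$. The function $b$
defines a holomorphic map $\Gamma_+\to Y=\C/\overline{\Lambda^*}$. By
(\ref{ends}) it sends $\infty_+$ to $0$ and is unramified there. Let
$N$ be its degree. Since $ds\wedge db=d\bar b\wedge db$, the Stokes
formula and (\ref{ends}) give
$$
2iN\frac{\pi^2}{|T|}=\int_{\Gamma_+}d\bar b\wedge db=
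\lim_{r\to\infty}\oint_{|a|=r}s\,db=2\pi i\langle V\rangle .
$$
Hence $E=2\pi N$.

For a generic point of $Y$ with the preimages $p_1,\dots,p_N$ put
$$
\delta=\prod_{i\neq j}\big(s(p_i)-s(p_j)\big).
$$
If we lift this point to $b\in\C$ and write $\chi(p_i)=(a_i(b),b)$,
then $s(p_i)-s(p_j)=a_i(b)-a_j(b)$. So $\delta$ is a meromorphic
function on $Y$ with no poles outside $0$. It is not identically zero
because $\chi$ is generically injective. Consequently
$\mathrm{ord}_0\,\delta\leq0$.

Near $b=0$ one branch, say $a_1$, has a simple pole, and the others are
bounded. The factors containing $a_1$ contribute $-2(N-1)$ to
$\mathrm{ord}_0\,\delta$. The other factors form, up to a sign, the
resultant in $a$ of
$$
F(a,b)=\prod_{i\geq2}(a-a_i(b))
$$
and $\partial F/\partial a$. Near the origin $F=0$ is a reduced
equation of the image of $\Gamma_+$ in $X$, so $F$ vanishes there to
order $m$. The order of the resultant at $b=0$ is at least the
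intersection number of $F$ and $\partial F/\partial a$ at the origin,
which is at least $m(m-1)$. Thus $m(m-1)\leq2(N-1)$, as claimed.

\medskip

Now we turn to Case B. Let $g$ be the genus of $\Gamma$. We orient $C$
as the boundary of $\Omega_+$.

There is a nowhere vanishing holomorphic $1$-form $\theta$ on
$\Gamma\setminus\{\infty_-\}$ such that
$$
\sigma^*\theta=-\theta .
$$
Indeed, the anti-invariant holomorphic $1$-forms are the sections of a
line bundle on the quotient $(\Gamma\setminus\{\infty_-\})/\sigma$. Its
local generators vanish nowhere upstairs: at a fixed point of $\sigma$,
with a parameter $t$ such that $t\circ\sigma=-t$, a generator is $dt$.
A holomorphic line bundle on a noncompact Riemann surface is trivial
\cite[\S 30]{Forster}, and we take a trivializing section for $\theta$.

Let $|\theta|$ be the positive length element which $\theta$ defines on
$C$, and put
$$
\kappa=\frac{|\theta|}{\theta} \ \ \mbox{ on } C .
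$$
This function is real-analytic and $|\kappa|=1$. Since $\sigma$
preserves the orientation of $C$, we have $\kappa\circ\sigma=-\kappa$.

Let $\LL$ be the holomorphic line bundle on $\Gamma$ with the
transition function $\kappa$. Its sections are the pairs $f=(f_+,f_-)$
of functions, holomorphic on $\overline\Omega_+$ and
$\overline\Omega_-$ respectively, such that
\beq
\label{glue}
f_+=\kappa f_- \ \ \mbox{ on } C .
\eeq
The form $\theta^*=\overline{\tau^*\theta}$ is holomorphic and nowhere
zero on $\overline\Omega_-$, and along $C$ it equals
$\bar\theta=\kappa^2\theta$. Hence
$f\otimes f\mapsto(f_+^2\theta,f_-^2\theta^*)$ identifies $\LL^2$ with
the canonical bundle, and $\deg\LL=g-1$.

For $z\in\C$ and an integer $r\geq0$, let $\B_r(z)$ be the space of
holomorphic sections $f$ of $\LL$ over $\Gamma^\circ$ such that

\begin{itemize}
\item
$e^{-az}f_+$ has at most a pole of order $r$ at $\infty_+$;

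\item
$e^{-b\bar z}f_-$ has at most a pole of order $r$ at $\infty_-$.
\end{itemize}

\noindent By the principal parts of $f$ we mean the polar parts of
these two functions.

\begin{lemma}
\label{BA}
For every $z\in\C$ the following holds:

1) $\B_0(z)=0$;

2) $\B_r(z)$ contains exactly one element with any prescribed principal
parts of order at most $r$, and this element depends real-analytically
on $z$;

3) the formulas
$$
(Jf)_+=-\overline{f_-\circ\rho}, \ \ \ \ (Jf)_-=\overline{f_+\circ\rho}
$$
define an antilinear map $J:\B_r(z)\to\B_r(z)$.
\end{lemma}

{\it Proof}. 1) Let $f\in\B_0(z)$. Since $b\circ\tau=-\bar a$ near
$\infty_+$, the exponential factors cancel in the form
$$
f_+\,\overline{f_-\circ\tau}\ \theta ,
$$
which is therefore holomorphic on $\overline\Omega_+$. By (\ref{glue})
it equals $|f_+|^2|\theta|$ on $C$. Its integral over $C$ vanishes by
the Cauchy theorem, and so $f=0$.

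2) We have $\B_r(z)=H^0(\Gamma,\LL_z(r\infty_++r\infty_-))$, where
$\LL_z$ is the twist of $\LL$ by the transition functions $e^{az}$ and
$e^{b\bar z}$ on small circles around $\infty_\pm$. These functions
have winding number zero, so $\deg\LL_z=g-1$. By 1) and the
Riemann--Roch theorem, $H^0(\LL_z)=H^1(\LL_z)=0$. This gives existence
and uniqueness.

If $\bar z$ is replaced by an independent variable $z'$, these bundles
form a holomorphic family. Both cohomology groups still vanish near
$z'=\bar z$. Hence the section with given principal parts is
holomorphic in $(z,z')$ there, as are the coefficients of its
expansions at $\infty_\pm$.

3) On $C$ we have $\rho=\sigma$, and so
$$
(Jf)_-=\overline{\kappa\circ\sigma}\cdot\overline{f_-\circ\sigma}=
-\bar\kappa\,\overline{f_-\circ\sigma}=\kappa^{-1}(Jf)_+ .
$$
Thus $Jf$ satisfies (\ref{glue}). The conditions at $\infty_\pm$ are
preserved because $\rho(a,b)=(\bar b,\bar a)$. The lemma is proved.

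\begin{theorem}
\label{transfer}
In Case B there is a smooth $\Lambda$-periodic potential $U$ such that
the Dirac operator (\ref{dirac}) satisfies
$$
\int_T|U|^2\,dx\,dy=\int_TV\,dx\,dy, \ \ \ \ \dim_\C\Ker\D\geq\deg P .
$$
\end{theorem}

{\it Proof}. Let $\Psi_1(z)\in\B_1(z)$ have the principal part $a$ at
$\infty_+$ and no principal part at $\infty_-$, and put
$\Psi_2=J\Psi_1$. We define smooth functions $\xi(z)$ and $U(z)$ by the
first line of the following expansions. The second line then follows
from the definition of $J$:
$$
\begin{array}{ll}
\Psi_{1+}=e^{az}\left(a+\xi+O(a^{-1})\right), &
\Psi_{1-}=e^{b\bar z}\left(\bar U+O(b^{-1})\right), \\[1mm]
\Psi_{2+}=e^{az}\left(-U+O(a^{-1})\right), &
\Psi_{2-}=e^{b\bar z}\left(b+\bar\xi+O(b^{-1})\right).
\end{array}
$$
They show that $\partial\Psi_2+U\Psi_1$ and
$\bar\partial\Psi_1-\bar U\Psi_2$ belong to $\B_0(z)=0$. Hence
\beq
\label{diraceq}
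\partial\Psi_2+U\Psi_1=0, \ \ \ \ -\bar\partial\Psi_1+\bar U\Psi_2=0 .
\eeq
The constant term of the second equation at $\infty_+$ gives
\beq
\label{xi}
\bar\partial\xi=-|U|^2 .
\eeq

Let $\gamma\in\Lambda$. The function $\chi(\gamma)$ is holomorphic on
$\Gamma^\circ$, and by (\ref{ends})
$$
\chi(\gamma)=e^{a\gamma}\left(1-\frac{\langle V\rangle\bar\gamma}{a}+
O(a^{-2})\right) \mbox{ at } \infty_+, \ \ \
\chi(\gamma)=e^{b\bar\gamma}\left(1+O(b^{-1})\right) \mbox{ at }
\infty_- .
$$
So $\chi(\gamma)\Psi_j(z)$ lies in $\B_1(z+\gamma)$ and has the same
principal parts as $\Psi_j(z+\gamma)$. By Lemma \ref{BA},
\beq
\label{floquet}
\Psi_j(z+\gamma)=\chi(\gamma)\Psi_j(z), \ \ \ j=1,2 .
\eeq
Comparing the constant terms we find
$$
U(z+\gamma)=U(z), \ \ \ \
\xi(z+\gamma)=\xi(z)-\langle V\rangle\bar\gamma .
$$
Thus $U$ and $\xi+\langle V\rangle\bar z$ are periodic. Taking the mean
value of (\ref{xi}) we obtain $\langle|U|^2\rangle=\langle V\rangle$.

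It remains to estimate the kernel. Let
$\LL_P=H^0(\Gamma,\LL/\LL(-P))$ be the space of jets of sections of
$\LL$ along $P$. Its dimension is $\deg P$. For a linear functional
$\ell$ on $\LL_P$ consider the vector function
$$
\psi_\ell(z)=\big(\ell(\Psi_1(z)),\ \ell(\Psi_2(z))\big).
$$
It solves the Dirac equation by (\ref{diraceq}). It is periodic by
(\ref{floquet}), because $\chi(\gamma)-1$ vanishes on $P$.

Suppose that $\psi_\ell\equiv0$. Then $\ell$ annihilates the jets of
the sections
$$
\partial^j\Psi_1|_{z=0}, \ \ \ \bar\partial^j\Psi_2|_{z=0}, \ \ \ \
0\leq j<r .
$$
The first of them has a pole of order exactly $j+1$ at $\infty_+$ and
no other poles, and the same holds for the second one with $\infty_-$.
By Lemma \ref{BA} these $2r$ sections form a basis of
$\B_r(0)=H^0(\Gamma,\LL(r\infty_++r\infty_-))$. For large $r$ we have
$H^1(\Gamma,\LL(r\infty_++r\infty_--P))=0$, so $\B_r(0)$ maps onto
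$\LL_P$. Hence $\ell=0$. Thus $\ell\mapsto\psi_\ell$ embeds the dual of
$\LL_P$ into $\Ker\D$, which proves the theorem.

\medskip

{\sc Remark 3.} The pair $(\Psi_1,\Psi_2)$ is a two-point
Baker--Akhiezer function of the kind used for finite gap Dirac
operators. The expression of $\int|U|^2$ through the expansion
(\ref{ends}) is known in that theory \cite{GS,T}, and part 1) of Lemma
\ref{BA} is a classical property of dividing curves \cite[Chapter
6]{Fay}. The point here is the choice of $\LL$. On the Floquet
functions of $L$ the involution $\rho$ acts by complex conjugation,
whose square is $1$. The odd form $\theta$ gives a bundle on the same
curve with $J^2=-1$, and this is what makes (\ref{plucker}) applicable.

\medskip

Put $m_0=\lceil\nu/2\rceil$. In Case A, inequality (\ref{degP}) gives
$m\geq m_0$, and Lemma \ref{caseA} gives
$$
E\geq\pi m(m-1)+2\pi\geq\frac{\pi m^2}{2}\geq
2\pi\left\lfloor\frac{m_0^2}{4}\right\rfloor .
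$$
In Case B, by (\ref{degP}) and Theorem \ref{transfer}, the integer $k$
in (\ref{plucker}) is at least $m_0$, and
$E=2\int_T|U|^2\,dx\,dy\geq2\pi\lfloor m_0^2/4\rfloor$. Since
$\lfloor m_0^2/4\rfloor\geq(m_0^2-1)/4$, we have proved

\begin{theorem}
\label{main}
Let $\Phi$ be a nonconstant harmonic map of a two-torus, with an
arbitrary conformal structure, to $S^n$. Let $E$ be its energy and let
$\nu$ be the dimension of the kernel of $\Delta+|d\Phi|^2$. Then
$$
E\geq2\pi\left\lfloor\frac14\left\lceil\frac{\nu}{2}\right\rceil^2
\right\rfloor\geq\frac{\pi}{8}(\nu^2-4).
$$
\end{theorem}

For a full map $\nu\geq n+1$, and we obtain

\begin{corollary}
\label{area}
The energy of a full harmonic map of a torus to $S^n$, and in
particular the area of a full branched minimal torus in $S^n$, is at
least
$$
\frac{\pi}{8}(n-1)(n+3).
$$
It is at least $8\pi$ for $n\geq6$, at least $12\pi$ for $n\geq8$, and
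at least $18\pi$ for $n\geq10$.
\end{corollary}

Passing to the orientable double cover gives the bound
$\frac{\pi}{16}(n-1)(n+3)$ for Klein bottles.

Now let $h$ be a smooth metric on a torus, with the Laplace eigenvalues
$0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots$. Suppose that $h$ is
critical for the functional $\lambda_k\cdot\mathrm{Area}$, $k\geq1$, in
its conformal class. By \cite{EI} there are $\lambda_k$-eigenfunctions
whose squares sum to $1$. They form a harmonic map to a sphere with
$|d\Phi|_h^2=\lambda_k$. For this map $2E=\lambda_k\,\mathrm{Area}(h)$,
and $\nu$ is the multiplicity of $\lambda_k$. By Korevaar's theorem
\cite{Korevaar}, $\lambda_k\,\mathrm{Area}(h)\leq C'k$ for all metrics
on the torus, with an absolute constant $C'$. Hence Theorem \ref{main}
implies

\begin{corollary}
\label{mult}
For such a metric the multiplicity of $\lambda_k$ is at most
$$
2\sqrt{1+\frac{\lambda_k\,\mathrm{Area}(h)}{\pi}}\leq C\sqrt{k},
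$$
where $C$ is an absolute constant.
\end{corollary}

\section{Examples}
\label{sec5}

\subsection{Flat tori}
\label{subsec5.1}

Let $\pm\alpha_1,\dots,\pm\alpha_q\in\Lambda^*$ be distinct vectors of
the same length $c$, and let $t_1,\dots,t_q$ be positive numbers with
sum $1$. The map
$$
\Phi=(\sqrt{t_1}\,e_{\alpha_1},\dots,\sqrt{t_q}\,e_{\alpha_q}):
T\to S^{2q-1}\subset\C^q
$$
is full and harmonic, with $V=c^2$. It is conformal if
$\sum t_j\alpha_j^2=0$.

The curve $\Gamma$ is the sphere $ab=-c^2$ with the coordinate $a$, and
the formulas in the proof of Lemma \ref{function} give
$$
\varphi=-\sum_j t_j\,\frac{a^2+\alpha_j^2}{a^2-\alpha_j^2}.
$$
This is Case B. The set $C$ is the circle $|a|=c$, and $P$ consists of
the points of $\Lambda^*$ on this circle. For $\theta=d(1/a)$ we find
$$
\kappa=\frac{a}{ic}, \ \ \ \Psi_{1+}=a\,e^{az+b\bar z}, \ \ \
\Psi_{2+}=ic\,e^{az+b\bar z}, \ \ \ U=-ic .
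$$

A) {\it The Clifford torus in $S^3$} corresponds to the four shortest
vectors of a square lattice, with equal weights. Here $\nu=4$ and
$E=2\pi^2$.

B) {\it The equilateral torus in $S^5$} corresponds to the six shortest
vectors of a hexagonal lattice, with equal weights. Here $\nu=6$ and
$$
E=\frac{4\pi^2}{\sqrt3}<8\pi .
$$
Hence the bound $8\pi$ of Corollary \ref{area} does not extend to
$n=5$.

\subsection{Branched covers of the Bor\r{u}vka spheres}
\label{subsec5.2}

The spherical harmonics of degree $l$ define a full minimal immersion
$S^2\to S^{2l}$ of area $2\pi l(l+1)$ \cite{Calabi}. Let us compose it
with the Weierstrass function $\wp:T\to S^2$, which has degree two. We
obtain a full branched minimal torus in $S^n$, $n=2l$, of area
$\pi n(n+2)$.

Therefore, for every even $n$ and every conformal class, the infimum
$A_n$ of the areas of full branched minimal tori of this class in $S^n$
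satisfies
$$
\frac{\pi}{8}(n-1)(n+3)\leq A_n\leq\pi n(n+2).
$$
In particular, the exponent $2$ in Theorem \ref{main} and in Corollary
\ref{area} cannot be increased.

\end{document}
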